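# Winding Numbers and Higher Interpolation for Persistence Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lipschitz family of persistence modules is known to extend across a larger parameter space when its interleavings can be chosen coherently. We give a criterion which is necessary as well as sufficient. For finite-type modules parametrized by a space of finite Nagata dimension, the optimal extension constant is determined by the winding numbers of matchings around triangles, up to a factor independent of the number of bars. In particular, higher interpolation meets no obstruction beyond dimension two: the space of these modules is Lipschitz $k$-connected exactly when $k\neq1$. We also show that coherence is not necessary for extension, even after rescaling.

## Introduction

Data which depend on parameters produce families of persistence modules. Vineyards [11] and persistence diagram bundles [17] are familiar instances, and stability makes many such families Lipschitz for the interleaving distance. When a family is known only on a subspace $A$ of the parameter space $M$, one would like to supply the missing modules while controlling the Lipschitz constant. Writing $\mathbf{Mod}$ for the class of persistence modules, this is the **extension problem**
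$$
\begin{array}{ccc}
A&\xrightarrow{\ f\ }&\mathbf{Mod}\\
\cap&\nearrow_{\hat f}&\\
M&&
\end{array}
$$

The interpolation lemma of [9] solves it when $A$ consists of the endpoints of an interval. De Silva and Nanda [14] found that three modules can already obstruct a $1$-Lipschitz extension. Bubenik, de Silva and Nanda [6] then proved that Kan extensions provide $\hat f$ whenever $f$ is **coherent**, meaning that the interleavings among its values can be chosen to commute; see [4] for a recent application. A second approach comes from Almgren's theory of maps into unordered $Q$-tuples [2, 13]. It needs no hypothesis on $f$, but loses a factor which grows with $Q$. For the bottleneck metric, Kovalev [18] has recently obtained a factor linear in $Q$. Neither approach decides whether a given family extends well.

We settle that question here, up to a factor which depends only on the geometry of $A$. Choose a matching between the diagrams of $f(x)$ and $f(y)$ for each pair $x,y\in A$, and draw it with straight segments. Around a triple $x,y,z$, these segments form a cycle in the half-plane. We call $f$ **balanced** if this cycle nowhere winds more than four times per nearby diagram point. Definition 1.2 makes this precise and defines a constant $\operatorname{bal}(f)$. Let $\operatorname{ext}(f)$ be the optimal Lipschitz constant for extending $f$ to all larger spaces.

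**Theorem (Characterization of extendable families).** *Let $A$ be a metric space of finite Nagata dimension, such as a subset of $\mathbb R^d$ or a doubling space. Every map $f:A\to\mathbf{Mod}$ with values of finite type satisfies*
$$
\tfrac1{50}\operatorname{bal}(f)\le\operatorname{ext}(f)\le C\operatorname{bal}(f),
$$
*where $C$ depends only on the Nagata dimension of $A$ and its associated constant.*

No bound on the number of bars is assumed. Families parametrized by spheres of dimension at least two are automatically balanced, which gives an interpolation lemma without any compatibility hypothesis.

**Theorem (Higher interpolation).** *For each $k\ge2$ there is a constant $C_k$ such that every $L$-Lipschitz family of finite-type modules on the sphere $S^k$ has a $C_kL$-Lipschitz extension to the ball. No such constant exists for $k=1$.*

The proof of sufficiency has two main steps. We first show that a balanced family is, locally, a *difference* of two coherent ones. We then eliminate the negative part by moving the diagrams to a coarser scale, where almost all of their points stand still and can be borrowed. The Dold–Thom theorem [15] suggests that planar homology should govern the problem, though we do not use it. The first step is a metrically controlled version of the fact that consistent marginals admit a signed joint distribution [1]. The second uses ball carving as in [7, 20], and the local extensions are assembled by the method of Lang and Schlichenmaier [19]. We do not optimize $C$, and we do not obtain sufficiency when $A$ has infinite Nagata dimension.

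Section 1 introduces balance, and Section 2 shows that it is necessary. Section 3 expresses balanced families as differences of coherent ones. The cancellation argument and the main theorem are in Section 4, and Section 5 derives consequences.

## 1. The Geometry of Matchings

Parameter spaces are nonempty metric spaces in the ordinary sense, and Lipschitz bounds $L$ are positive. Persistence modules are functors from $(\mathbb R,\le)$ to vector spaces over a fixed field. We refer to [10] for background.

### 1.1. Modules and Diagrams

Let $H=\{p\in\mathbb R^2: p_1\le p_2\}$, with the supremum norm $|\cdot|$, closed balls $B(p,s)$ and boundary $\Delta$. We also use the coordinates
$$u(p)=(p_1+p_2)/2,\qquad h(p)=(p_2-p_1)/2,$$
in which the norm is $|u|+|h|$. The *height* $h(p)$ is the distance from $p$ to $\Delta$.

A *diagram* is a finite multiset in $H\setminus\Delta$. Copies of a point are always treated as distinct points. A *matching* from $X$ to $Y$ is a finite multiset of pairs $(p,q)\in H^2\setminus\Delta^2$ whose off-diagonal first entries form $X$ and whose off-diagonal second entries form $Y$. Its *cost* is $\max|p-q|$. The least cost of a matching is the *bottleneck distance* on the set $\mathbf{Dgm}$ of diagrams.

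A module has **finite type** if it is a finite direct sum of interval modules. Its diagram records its bounded bars of positive length. By the isometry theorem [10, 21], the interleaving distance between finite-type modules is the bottleneck distance between their barcodes, unbounded bars included.

Unbounded bars never obstruct extension. Along an $L$-Lipschitz family, the number of bars of each unbounded kind is constant. The $i$-th smallest finite endpoint of each kind is an $L$-Lipschitz real function, and so extends with the same constant by McShane's theorem. It therefore suffices to extend diagrams. The next lemma shows that little is gained by allowing the extension to take wilder values.

**Lemma 1.1.** *Let $A\subset M$ be closed, and let $\hat f:M\to\mathbf{Mod}$ be $L$-Lipschitz with finite-type values on $A$. Then $\hat f|_A$ has a $5L$-Lipschitz extension to $M$ with finite-type values.*

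*Proof.* The smoothing $U^\epsilon(t)=\operatorname{im}\big(U(t-\epsilon)\to U(t+\epsilon)\big)$ is $\epsilon$-interleaved with $U$. Smoothing preserves interleavings, and $(U^\epsilon)^{\epsilon'}\cong U^{\epsilon+\epsilon'}$. So $x\mapsto\hat f(x)^{4L\,d(x,A)}$ is a $5L$-Lipschitz extension.

Let $x\notin A$ and $U=\hat f(x)$. Choose $\delta$ strictly between $L\,d(x,A)$ and $\frac43L\,d(x,A)$, so that $U$ is $\delta$-interleaved with a finite-type module $U'$. Each $U^\delta(t)$ is a subquotient of $U'(t)$, so $U^\delta$ is pointwise finite-dimensional and hence a direct sum of interval modules [12]. It is $2\delta$-interleaved with $U'$, so by algebraic stability [5] only finitely many of its bars are longer than $4\delta$. The remaining smoothing, by more than $2\delta$, kills all the others. ∎

### 1.2. Winding Numbers and Balance

For $p,q\in H$, let $w_{(p,q)}$ be $\operatorname{sign}(u(p)-u(q))$ times the indicator function of the trapezoid between the segment $pq$ and its orthogonal projection to $\Delta$. Extend $w$ additively to integer combinations of pairs, and ignore null sets. When the segments form closed polygons and arcs with ends on $\Delta$, this is the usual **winding number**, the arcs being closed along $\Delta$. We use three elementary facts.

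* **(W1)** We have $w_{(q,p)}=-w_{(p,q)}$. This function vanishes at heights above $\max(h(p),h(q))$, and is zero if $p=q$ or $p,q\in\Delta$.
* **(W2)** The winding number of a triangle is plus or minus its indicator function. Hence that of a closed polygon is a signed sum of indicators of triangles, obtained by coning its edges from any point. A triangle with side vectors $a,b$ has area at most $|a|\,|b|$.
* **(W3)** A winding number changes by one across each segment, and is locally constant elsewhere.

For a diagram $X$, let $X[p,s]$ be the number of its points in $B(p,s)$, with the convention that $X[p,s]=\infty$ if this ball meets $\Delta$.

**Definition 1.2.** A map $f:A\to\mathbf{Dgm}$ is **$L$-balanced** if there are matchings $\mu_{xy}$ from $f(x)$ to $f(y)$, with $\mu_{yx}$ the reverse of $\mu_{xy}$, such that

1. $\mu_{xy}$ has cost at most $L\,d(x,y)$, and
2. for all $x,y,z\in A$, with $r=\operatorname{diam}\{x,y,z\}$, the winding number $w_{xyz}$ of $\mu_{xy}+\mu_{yz}+\mu_{zx}$ satisfies
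$$
|w_{xyz}(p)|\le4\,f(x)[p,Lr]\qquad\text{for almost every }p. \tag{1.3}
$$

A family of finite-type modules is $L$-balanced if it is $L$-Lipschitz and its diagrams are $L$-balanced. We write $\operatorname{bal}(f)$ for the infimum of such $L$.

If the matchings commute, then away from $\Delta$ the cycle falls into triangles, one for each point of $f(x)$, and (1.3) is automatic. Balance permits arbitrarily long cycles, provided that they enclose enough diagram points.

**Definition 1.4.** The **extension constant** $\operatorname{ext}(f)$ of $f:A\to\mathbf{Mod}$ is the infimum of those $L$ for which $f$ has an $L$-Lipschitz extension $M\to\mathbf{Mod}$ to every metric space $M$ containing $A$ as a closed subspace.

### 1.3. A Loop Which Cannot Be Filled

The basic obstruction is a cycle which surrounds an empty region. It is already visible in the classical multivalued map $\zeta\mapsto\zeta^{1/m}$.

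**Example 1.5.** Identify $\mathbb R^2$ with $\mathbb C$, fix $m\ge1$ and a point $o$ of height $10m$, and put
$$f(e^{i\theta})=\{o+m\,e^{i(\theta+2\pi j)/m}:0\le j<m\}.$$
This map $S^1\to\mathbf{Dgm}$ is $\frac\pi2$-Lipschitz. Suppose it had an $\frac m2$-Lipschitz extension to the unit disc. Every value would lie within $m/2$ of a value of $f$. It would thus have exactly $m$ points of height above $2m$, all different from $o$, and its other points would have height at most $m/2$. The product of $p-o$ over the $m$ high points would be a continuous nonvanishing function on the disc, of degree one on the boundary. This is impossible.

## 2. Balance from Extensions

Let $T$ be the Euclidean equilateral triangle with unit sides.

**Definition 2.1.** A metric space $M$ **has $\lambda$-triangles** if one can join each pair of distinct points by a $\lambda d(x,y)$-Lipschitz path $\gamma_{xy}:[0,1]\to M$, with $\gamma_{yx}$ the reverse of $\gamma_{xy}$, so that the following holds. For any three distinct points, of diameter $r$, the three paths are the boundary values of a $\lambda r$-Lipschitz map $T\to M$.

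Convex subsets of normed spaces have $2$-triangles, given by affine maps. For $k\ge2$, the sphere $S^k$ has $\lambda_k$-triangles for some $\lambda_k$. Indeed, three shortest arcs miss an open cap of a fixed radius. The complement of that cap is bi-Lipschitz equivalent to a Euclidean ball, in which the loop can be coned off.

**Proposition 2.2.** *If $M$ has $\lambda$-triangles, then every $L$-Lipschitz map $f:M\to\mathbf{Dgm}$ is $5\lambda L$-balanced.*

*Proof.* **The matchings.** Fix $x\neq y$ and $n\ge1$. Choose optimal matchings between the consecutive diagrams $f(\gamma_{xy}(i/n))$, and use their reverses for $(y,x)$. Concatenating segments at off-diagonal points gives polygonal *trajectories* of length at most $\lambda L\,d(x,y)$. Each starts in $f(x)$ or on $\Delta$, and ends in $f(y)$ or on $\Delta$.

Discard the trajectories with both ends on $\Delta$. Replace every other one by its pair of endpoints, moving an endpoint on $\Delta$ to the diagonal point nearest the other endpoint. The result is a matching $\mu^n_{xy}$ of cost at most $\lambda L\,d(x,y)$. Only finitely many matchings can arise in this way. Let $\mu_{xy}$ be their limit along a fixed nonprincipal ultrafilter on the set of $n$, and let $\mu_{xx}$ be the identity.

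Inequality (1.3) is trivial for a triple with a repeated point, so fix distinct $x,y,z$, of diameter $r$. For infinitely many $n$ we have $\mu^n=\mu$ on all three sides, and we consider only these $n$. Put $\rho=\lambda Lr$, and let $F:T\to\mathbf{Dgm}$ be the $\rho$-Lipschitz map obtained by composing $f$ with the filling of this triple.

Fix $p$ with $h(p)>5\rho$, since otherwise there is nothing to prove. Set
$$B=B(p,2\rho),\qquad N=f(x)[p,5\rho].$$
Heights in $B$ exceed $3\rho$. Every value of $F$ is within $\rho$ of $f(x)$, and so has at most $N$ points in $B(p,4\rho)$. We will show that
$$\int_B|w_{xyz}|\le6N\rho^2. \tag{2.3}$$

**Straightening.** Subdivide $T$ into $n^2$ triangles $t$ of side $1/n$. Keep the chosen matchings on the boundary edges, and choose optimal ones on the interior edges. Let $w_t$ be the winding number of the three matchings around $t$. Interior edges cancel, so $\sum_tw_t$ is the winding number of all the boundary trajectories together.

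A trajectory which meets $\Delta$ stays at height at most $\rho$, as does its replacement, so neither contributes on $B$. Any other trajectory forms a closed polygon with its replacement. By (W2), the winding number of this polygon has $L^1$-norm at most $\rho^2$ and is supported within $\rho$ of the starting point. At most $3N$ of these polygons contribute on $B$. Hence
$$\int_B|w_{xyz}|\le3N\rho^2+\sum_t\int_B|w_t|. \tag{2.4}$$

**Small triangles.** Let $Q$ be the number of points of $f(x)$, and take $n>3Q$. Each value of $F$ has at most $Q$ points of height above $\rho$. The matchings around $t$ form polygons and arcs whose edges have length at most $\rho/n$. Only pieces with a vertex of height above $2\rho$ contribute on $B$.

Starting from such a vertex, we stay above height $\rho$ for $3Q$ steps, and only $3Q$ vertices are available there. So these pieces are closed polygons lying above height $\rho$, with at most $3Q$ edges in total. By (W2),
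$$n^2\int_B|w_t|\le9Q^2\rho^2.$$

Now fix $a\in T$, and let $t$ contain $a$. For large $n$, distinct locations in $F(a)$ are more than $3\rho/n$ apart. Every vertex of our polygons is within $\rho/n$ of one of these locations, so each polygon lies within $\rho/n$ of a single one. Coning from that location bounds the $L^1$-norm of its winding number by $\rho^2/n^2$ per edge. The polygons which contribute on $B$ lie in $B(p,4\rho)$, and so have at most $3N$ edges in total. Thus $n^2\int_B|w_t|\le3N\rho^2$ for large $n$.

The sum in (2.4) is the average of $n^2\int_B|w_t|$ over $a\in T$. By the uniform bound and the reverse Fatou lemma, its upper limit is at most $3N\rho^2$. This proves (2.3).

**Conclusion.** Since $B$ has area $16\rho^2$, we have $|w_{xyz}|\le N$ on a subset of $B$ of positive measure. At most $3N$ segments of $\mu_{xy}+\mu_{yz}+\mu_{zx}$ meet $B$. If $p$ lies on none of them, (W3) gives $|w_{xyz}(p)|\le N+3N$, which is (1.3). ∎

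## 3. Virtual Coherence

Our goal in this section is to label all the diagrams in a piecewise linear family simultaneously, at the price of allowing negative multiplicities.

### 3.1. Chains and Sections

For a nonempty finite set $S$, a *tuple* is a map $P:S\to H$. Let $\mathrm{Ch}(S)$ be the free abelian group on tuples, modulo those with image in $\Delta$. An element is a *chain*. It is uniquely a sum of signed tuples not contained in $\Delta$, without cancellation, and these are its *terms*, counted with multiplicity. A chain is *positive* if it has no negative terms, and its *mesh* is the largest diameter of a term.

Every map $S'\to S$ induces a homomorphism $\mathrm{Ch}(S)\to\mathrm{Ch}(S')$ which preserves positivity. In particular, the groups $\mathrm{Ch}_j=\mathrm{Ch}(\{0,\dots,j\})$ form a simplicial abelian group. Its face maps $\partial_i$ delete an entry, its degeneracies $s_i$ repeat one, and its boundary is $\partial=\sum(-1)^i\partial_i$. Positive $0$-chains are diagrams, and positive $1$-chains are matchings. A map $\pi:H\to H$ with $\pi(\Delta)\subset\Delta$ acts entrywise on chains, and we denote this action by $\pi_*$.

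**Definition 3.1.** A **section** over a simplicial complex $\Sigma$ is a family of chains $c_\sigma\in\mathrm{Ch}(\sigma)$, for $\sigma\in\Sigma$, which is compatible with restriction to faces. It is positive, or has mesh at most $r$, if every $c_\sigma$ does.

A positive section has a *realization* $|\Sigma|\to\mathbf{Dgm}$. It sends $\sum_{v\in\sigma}t_vv$ to the multiset of off-diagonal points $\sum t_vP(v)$, as $P$ ranges over the terms of $c_\sigma$. On each simplex, the realization is Lipschitz for the $\ell_1$-metric, with constant at most the mesh.

If $\Sigma$ has vertex set $V$, each $g\in\mathrm{Ch}(V)$ restricts to a section $g|_\Sigma$. A positive $g$ is a coherent system of matchings, so we regard a general $g$ as a *virtually coherent* one. We need to control the size of $g$ near every point of $H$.

**Definition 3.2.** Let $X$ be a diagram and $K\ge1$. We write $c\preceq_KX$ if each term of the chain $c$ can be **charged** to a point of $X$ or of $\Delta$ so that

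1. all entries of a term lie within $K$ of the point to which it is charged, and
2. no point of $X$ is charged more than $K$ times.

This relation is preserved, with a controlled increase of $K$, by sums and differences. It is also preserved by any operation which replaces each term by boundedly many tuples at bounded distance from it; we call such operations *local*. Faces and degeneracies are local. Moreover, (W2) gives for $e\in\mathrm{Ch}_2$
$$e\preceq_KX\quad\Longrightarrow\quad|w_{\partial e}(p)|\le K\,X[p,K]\ \text{ for almost every }p. \tag{3.3}$$

**Lemma 3.4.** *Let $c$ be a positive section of mesh at most $1$ over a finite connected complex $\Sigma$ with vertex set $V$. Let $v_0\in V$, $X=c_{v_0}$ and $\sigma\in\Sigma$. One can pair some points of $X$ bijectively with some terms of $c_\sigma$ so that*

1. *each paired term lies within $|V|$ of its partner, and*
2. *each unpaired point or term lies within $|V|$ of a point of $\Delta$.*

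*In particular, $c_\sigma\preceq_{|V|}X$.*

*Proof.* Choose $v\in\sigma$ and a path from $v_0$ to $v$ with fewer than $|V|$ edges. Composing the matchings along this path gives a matching from $X$ to $c_v$ of cost at most $|V|-1$. Since $c_\sigma$ is positive, the points of $c_v$ correspond bijectively to the terms of $c_\sigma$ whose $v$-entry is off $\Delta$. Every term lies within $1$ of its $v$-entry, and the result follows. ∎

### 3.2. Filling Cycles

The next lemma is where the dimension of the plane enters.

**Lemma 3.5.** *For all $j\ge1$ and $K\ge1$ there is a $K'$ with the following property. Let $z\in\mathrm{Ch}_j$ satisfy $\partial z=0$ and $z\preceq_KX$. If $j=1$, assume also that $|w_z(p)|\le K\,X[p,K]$ almost everywhere. Then $z=\partial e$ for some $e\preceq_{K'}X$.*

*Proof.* All bounds below depend only on $j$ and $K$. Let $\Lambda$ be the lattice of points with integer coordinates $(u,h)$, and let $\varrho:H\to\Lambda\cap H$ round both coordinates down. Then $\varrho(\Delta)\subset\Delta$. The prism operator
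$$\Pi(p_0,\dots,p_j)=\sum_i(-1)^i(p_0,\dots,p_i,\varrho p_i,\dots,\varrho p_j)$$
is local, and $z=z'-\partial\Pi z$, where $z'=\varrho_*z$.

We now compare the complex of all tuples in $\Lambda$ with the cellular complex of the square grid on $\Lambda$. Over a lattice rectangle, possibly degenerate, both complexes are acyclic. The method of acyclic carriers therefore gives chain maps $\alpha$, from tuples to cells, and $\beta$, from cells to tuples, together with a homotopy $\eta$ satisfying
$$1-\beta\alpha=\partial\eta+\eta\partial.$$
The maps $\alpha,\beta$ are the identity in degree zero, and all three maps send each generator into the smallest lattice rectangle containing it. Making one choice per translation orbit, we may take them to commute with translations.

These maps preserve $H$ and $\Delta$, and so descend to the complexes relative to $\Delta$. They are local, because only finitely many lattice tuples of a given length and bounded diameter exist up to translation. Thus
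$$z=\beta\alpha z'+\partial(\eta z'-\Pi z),$$
and it remains to fill $\beta\alpha z'$.

If $j\ge3$, then $\alpha z'=0$, since the grid has no $j$-cells. If $j=2$, then $\alpha z'$ has equal coefficients on adjacent squares and has finite support, so again it is zero.

Let $j=1$. Then $\alpha z'=\partial W$, where the coefficient of $W$ on each square is the winding number of $\alpha z'$ there. For each term $(p,q)$ of $z$, consider the closed polygonal cycle
$$(p,q)+(q,\varrho q)-\alpha(\varrho p,\varrho q)-(p,\varrho p).$$
It has boundedly many edges, all at bounded distance from the point to which $(p,q)$ is charged. By (W2), its winding number is bounded and is supported at bounded distance from that point.

Sum these cycles over the terms of $z$, with signs. The connecting segments $(q,\varrho q)$ cancel because $\partial z=0$, apart from segments in $\Delta$, which contribute nothing by (W1). Together with the hypothesis on $w_z$, this gives
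$$|w_{\alpha z'}(p)|\le K_1X[p,K_1]$$
almost everywhere, for a bounded integer $K_1$. In each square choose a point $p$ where this holds. Charge the copies of that square in $W$ to $\Delta$ if $h(p)\le K_1$, and otherwise to the points of $X$ in $B(p,K_1)$, at most $K_1$ to each. Each point of $X$ is used by boundedly many squares. So $e=\beta W+\eta z'-\Pi z$ has the required bound. ∎

Passing from a boundary to individually prescribed faces is a standard computation in simplicial abelian groups.

**Lemma 3.6.** *Let $j\ge1$, and let $y_0,\dots,y_j\in\mathrm{Ch}_{j-1}$ satisfy $\partial_ky_i=\partial_{i-1}y_k$ for $k<i$ (no condition if $j=1$). If $\sum(-1)^iy_i=\partial e$, then there is a $y\in\mathrm{Ch}_j$ with $\partial_iy=y_i$ for all $i$. It is obtained from $e$ and the $y_i$ by a formula in faces, degeneracies, sums and differences which depends only on $j$. Moreover, $y-e$ is degenerate.*

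*Proof.* Put $e_0=e$ and $e_{i+1}=e_i+s_i(y_i-\partial_ie_i)$ for $i<j$. By induction, the simplicial identities give $\partial_ke_{i+1}=y_k$ for $k\le i$. Let $y=e_j$ and $a=y_j-\partial_jy$. Every face of $a$ vanishes, by compatibility of the $y_i$. Also, $(-1)^ja=\partial(e-y)$ is degenerate, since degenerate chains form a subcomplex. A degenerate element with vanishing faces is zero, by the normalization theorem [16, Theorem III.2.1]. So $a=0$. ∎

### 3.3. Signed Labellings

**Proposition 3.7.** *Let $\Sigma$ be a finite connected complex with ordered vertex set $V$ and first vertex $v_0$. Let $c$ be a positive section over $\Sigma$ of mesh at most $1$, and put $X=c_{v_0}$. Assume that either*

1. *$H_1(\Sigma;\mathbb Z)=0$, or*
2. *$\Sigma$ is the boundary of a triangle, and the winding number $w$ of its three matchings satisfies $|w(p)|\le4X[p,1]$ almost everywhere.*

*Then $c=g|_\Sigma$ for some $g\in\mathrm{Ch}(V)$ with $g\preceq_KX$, where $K$ depends only on $\Sigma$.*

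*Proof.* We extend $c$ to a section, not necessarily positive, over the full simplex on $V$. We add the missing faces in order of dimension, and maintain bounds $c_\tau\preceq_KX$ with $K$ depending only on $\Sigma$. Lemma 3.4 provides these bounds on $\Sigma$. Note that $c$ defines a chain map $\xi\mapsto c(\xi)$ from the simplicial chains of $\Sigma$ to $\mathrm{Ch}_\bullet$.

For a missing edge $v<v'$, fix an edge path $\xi_{vv'}$ in $\Sigma$ from $v$ to $v'$. Apply Lemma 3.6 with $e=c(\xi_{vv'})$ to define $c_{vv'}$. Degenerate pairs contribute nothing to $w$, so $c_{vv'}$ and $c(\xi_{vv'})$ have the same function $w$.

For a missing triangle, let $z$ be the alternating sum of the chains on its edges. This is a cycle, and $w_z=w_{c(\zeta)}$ for a $1$-cycle $\zeta$ of $\Sigma$ which does not depend on $c$. In case (1), fix a $2$-chain $\xi$ with $\partial\xi=\zeta$. Then $w_z=w_{\partial c(\xi)}$, which is bounded by (3.3). In case (2), the required bound is the hypothesis. Lemmas 3.5 and 3.6 now fill the triangle.

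For a missing face of dimension at least three, the alternating sum over its facets is a cycle of degree at least two. The same two lemmas fill it with no further hypothesis. Finally, take $g=c_V$. ∎

## 4. Cancellation and Extension

### 4.1. A Reservoir of Stationary Points

We first collapse $H$ onto a coarse lattice, choosing the cuts so that they disturb only a small fraction of the diagram in every region. For $R>0$, the *tiles* are the half-open squares $[iR,(i+1)R)\times[jR,(j+1)R)$ in the coordinates $(u,h)$. Each has diameter $2R$.

**Lemma 4.1.** *Let $K\ge1$, $0<\epsilon\le1$ and $R=3000K/\epsilon$. For every diagram $X$ there is a map $\pi:H\to H$ such that*

1. *$\pi(\Delta)\subset\Delta$, and $|\pi(p)-p|\le2R$ for all $p$;*
2. *in each tile, $\pi$ is constant on $B(p,K)$ for all but at most a fraction $\epsilon$ of the points $p$ of $X$.*

*Proof.* To each $q\in R\Lambda\cap H$ we assign a radius $r_q\in[R,2R]$. Say that $q$ *cuts* $p$ if $\big||p-q|-r_q\big|\le K$. Such points $p$ lie within distance less than $3R$ of $q$, and hence in a fixed set of at most $36$ tiles. Conversely, each tile belongs to at most $36$ of these sets.

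If $r_q$ is uniformly random, each point is cut by $q$ with probability at most $2K/R$. For each of the at most $36$ tiles which contains points of $X$, take the fraction of these points cut by $q$, and add the fractions. The expected sum is at most $72K/R$, and we fix $r_q$ so that the sum is at most this value. In every tile, the fraction of points cut by some $q$ is then at most $36\cdot72K/R\le\epsilon$.

Order the centres $q$ linearly, with those on $\Delta$ first. The balls $B(q,r_q)$ cover $H$ with finite multiplicity, and those centred on $\Delta$ cover $\Delta$. Let $\pi(p)$ be the first centre whose ball contains $p$. This gives (1). If $p$ is cut by no centre, then all points of $B(p,K)$ lie in the same balls, which gives (2). ∎

### 4.2. Removing the Negative Terms

Let $\Sigma$ be a finite complex with ordered vertex set $V$. Let $\widehat\Sigma$ be the staircase triangulation of $\Sigma\times[0,2]$ with vertex set $V\times\{0,1,2\}$, together with a cone on $\Sigma\times\{2\}$ with apex $*$. We identify $\Sigma$ with $\Sigma\times\{0\}$.

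**Proposition 4.2.** *Let $c$ be a positive section of mesh at most $1$ over a finite connected complex $\Sigma$, and put $X=c_{v_0}$. Suppose that $c=g|_\Sigma$ for some $g\in\mathrm{Ch}(V)$ with $g\preceq_KX$. Then $c$ extends to a positive section over $\widehat\Sigma$ whose mesh is bounded in terms of $K$ and $|V|$ alone.*

*Proof.* We may assume that $K\ge|V|$ is an integer. Take $\pi$ and $R$ from Lemma 4.1 with $\epsilon=1/(2K+2)$. Write $X=Y+E$, where $Y$ consists of the points $p$ for which $\pi$ is constant on $B(p,K)$. In every tile, $Y$ has at least $2K+1$ times as many points as $E$.

For a $0$-chain $a$, let $\overline a$ denote the corresponding sum of constant tuples. Set
$$Z=\pi_*Y,\qquad b=\pi_*g-\overline Z\in\mathrm{Ch}(V).$$

**The section $b|_\Sigma$ is positive.** Fix $\sigma\in\Sigma$, so that $b|_\sigma=\pi_*c_\sigma-\overline Z$. Let $p\in Y$ with $\pi(p)\notin\Delta$. Since $\pi$ is constant on $B(p,K)$ and preserves $\Delta$, this ball misses $\Delta$. Lemma 3.4 therefore pairs $p$ with a term of $c_\sigma$ lying in $B(p,K)$. The map $\pi$ sends that term to the constant tuple at $\pi(p)$. Distinct points have distinct partners, so $\pi_*c_\sigma-\overline Z$ is positive.

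**The chain $b$ has few terms.** Write $g=g'+g''$, where $g'$ consists of the terms charged to $Y$. The map $\pi$ makes each of these constant, so
$$\pi_*g'=\overline{\pi_*(g'|_{v_0})}.$$
Since $g'|_{v_0}=X-g''|_{v_0}$, we obtain
$$b=\pi_*g''-\overline{\pi_*(g''|_{v_0})}+\overline{\pi_*E}.$$
Thus every term of $b$ can be charged to a point of $E$ or $\Delta$ within distance $K+2R$, and each point of $E$ is charged at most $2K+1$ times.

**Borrowing.** Write $b=b^+-b^-$, where $b^\pm$ are positive and have no common term. We assign a point $q_P$ to every term $P$ of $b^-$. If $P$ is charged to a point of $\Delta$, let $q_P$ be that point. If $P$ is charged to a point of $E$, choose a point $p_P\in Y$ in the same tile and put $q_P=\pi(p_P)$. There are enough points of $Y$ in each tile to make all the $p_P$ distinct.

Each $P$ lies within $K+6R$ of $q_P$. The $0$-chain $Z'=\sum_Pq_P$ satisfies $Z-Z'\ge0$.

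**The extension.** Every simplex of $\widehat\Sigma$ lies in one of the following sets, for some $\sigma\in\Sigma$. We specify a positive chain on each of them.

1. On $\sigma\times\{0,1\}$, replace each term $P$ of $c_\sigma$ by the tuple equal to $P$ on level $0$ and to $\pi P$ on level $1$. The result restricts to $c_\sigma$ on level $0$ and to $\pi_*c_\sigma$ on level $1$.

2. On $\sigma\times\{1,2\}$, pull back the positive chain $b|_\sigma+\overline{Z-Z'}$ along the projection to $\sigma$. For each term $P$ of $b^-$, add the tuple equal to $q_P$ on level $1$ and to $P|_\sigma$ on level $2$. The result restricts to $b|_\sigma+\overline Z=\pi_*c_\sigma$ on level $1$, and to $b^+|_\sigma+\overline{Z-Z'}$ on level $2$.

3. On $(\sigma\times\{2\})\cup\{*\}$, pull back the positive chain $b^++\overline{Z-Z'}\in\mathrm{Ch}(V)$ along the map $(v,2)\mapsto v$, $*\mapsto v_0$.

These chains agree on the common levels and are compatible with restriction to faces of $\sigma$. They define a positive section of mesh at most $2(K+6R)$. ∎

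### 4.3. The Main Theorem

Following [19], we say that $A$ has **Nagata dimension at most $n$ with constant $\gamma$** if, for every $s>0$, it has a cover by sets of diameter at most $\gamma s$ such that each subset of diameter at most $s$ meets at most $n+1$ members.

**Theorem 4.3.** *Let $A$ have Nagata dimension at most $n$ with constant $\gamma$, and let $f:A\to\mathbf{Mod}$ have finite-type values. There is a constant $C=C(n,\gamma)$ for which the following hold.*

1. *If $f$ is $L$-balanced, then it has a $CL$-Lipschitz extension, with finite-type values, to every metric space containing $A$ as a closed subspace.*
2. *If $f$ has an $L$-Lipschitz extension to some normed space containing $A$ as a closed subspace, then $f$ is $50L$-balanced.*

*Consequently, $\frac1{50}\operatorname{bal}(f)\le\operatorname{ext}(f)\le C\operatorname{bal}(f)$.*

*Proof.* Part (2) follows from Lemma 1.1 and Proposition 2.2 with $\lambda=2$. Every metric space is isometric to a closed subset of a normed space [3], so the final inequalities follow from (1) and (2). We prove (1), regarding $f$ as a map to $\mathbf{Dgm}$ as explained in Section 1.1. Let $A\subset M$ be closed, and put
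$$\delta(x)=d(x,A),\qquad m=3(n+1),\qquad\kappa=8+16\gamma.$$

**The nerve.** For each $i\in\mathbb Z$, take a cover of $A$ as above with $s=2^{i+3}$. For each pair $v=(i,D)$, with $D$ a nonempty member of this cover, choose $a_v\in D$ and define the $1$-Lipschitz function
$$\psi_v(x)=\max\{0,\ \min(\delta(x)-2^{i-1},\ 2^{i+2}-d(x,D))\}.$$
If $\psi_v(x)>0$, then $2^{i-1}<\delta(x)\le d(x,D)<2^{i+2}$. For a given $x$, this allows at most three values of $i$, and at most $n+1$ sets $D$ for each. So at most $m$ of the numbers $\psi_v(x)$ are nonzero.

For $x\notin A$, choose $i$ with $2^i\le\delta(x)<2^{i+1}$, and $D$ with $d(x,D)<2^{i+1}$. Then $\psi_{(i,D)}(x)\ge\delta(x)/4$. Hence $\phi(x)=\psi(x)/\|\psi(x)\|_1$ satisfies
$$\|\phi(x)-\phi(x')\|_1\le16m\,\frac{d(x,x')}{\delta(x)}\qquad(x,x'\notin A). \tag{4.4}$$

Let $\mathcal N$ be the complex whose simplices are the nonempty subsets of the supports $\sigma(x)$ of the vectors $\phi(x)$. Order its vertices, and put $r_\sigma=\max\{2^i:(i,D)\in\sigma\}$. For $v=(i,D)\in\sigma(x)$ we have $d(x,a_v)\le(4+8\gamma)2^i$. Therefore
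$$\operatorname{diam}\{a_v:v\in\sigma\}\le\kappa r_\sigma,\qquad r_{\sigma(x)}<2\delta(x),\qquad d(x,a_v)\le\kappa\delta(x)\ \text{ for }v\in\sigma(x). \tag{4.5}$$

**Triangulations.** We fix a triangulation $T_j$ of the standard ordered $j$-simplex for each $j$. Let $T_0$ and $T_1$ be the trivial ones. For $j\ge2$, place $T_{j-1}$ on each facet. This gives a triangulation $\Sigma_j$ of the boundary, whose vertices we order once and for all. Take two smaller concentric copies of the boundary, triangulate the two resulting shells by staircases, and cone the innermost copy to the barycentre. This gives $T_j\cong\widehat{\Sigma_j}$.

**Filling the nerve.** By induction on $j$, we construct on each $j$-simplex $\sigma$ of $\mathcal N$ a positive section over $T_j$. It will extend the sections on the faces of $\sigma$, and have mesh at most $K_jLr_\sigma$, where $K_j$ depends only on $j$ and $\gamma$.

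On a vertex $v$ use $f(a_v)$, and on an edge $vv'$ use the matching $\mu_{a_va_{v'}}$ from Definition 1.2. By (4.5), we may take $K_1=\kappa$.

For $j\ge2$, the sections on the faces of $\sigma$ form a positive section over $\Sigma_j$ of mesh at most $K_{j-1}Lr_\sigma$. Rescale $H$ so that this bound becomes $1$. If $j=2$, then (1.3) and (4.5) give hypothesis (2) of Proposition 3.7. If $j\ge3$, then $\Sigma_j$ is a sphere of dimension at least two, so hypothesis (1) holds. Propositions 3.7 and 4.2 now extend the section over $T_j$ with the required mesh.

Since $\dim\mathcal N<m$, only finitely many triangulations $T_j$ occur. The realizations therefore combine into a map $G:|\mathcal N|\to\mathbf{Dgm}$ with $G(v)=f(a_v)$. On each simplex $\sigma$, it is $KLr_\sigma$-Lipschitz for the $\ell_1$-metric, where $K=K(n,\gamma)$.

**The extension.** Define $\hat f=f$ on $A$ and $\hat f=G\circ\phi$ on $M\setminus A$. For $x\notin A$, let $a(x)=a_v$ for some $v\in\sigma(x)$, and for $x\in A$ let $a(x)=x$. By (4.5),
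$$d(x,a(x))\le\kappa\delta(x),\qquad d\big(\hat f(x),f(a(x))\big)\le4KL\delta(x).$$
Take $x,x'\in M$ with $\delta(x)\ge\delta(x')$. If $\delta(x)\le16m\,d(x,x')$, then
$$d(\hat f(x),\hat f(x'))\le L\,d(x,x')+(8K+2\kappa)L\delta(x),$$
which is a bound of the required form.

Otherwise $x,x'\notin A$, and $\theta=\|\phi(x)-\phi(x')\|_1<1$ by (4.4). Let $\nu$ be the coordinatewise minimum of $\phi(x)$ and $\phi(x')$, normalized to have sum one. It lies in both $|\sigma(x)|$ and $|\sigma(x')|$, at distance at most $\theta$ from each of $\phi(x)$ and $\phi(x')$. Passing through $G(\nu)$ gives
$$d(\hat f(x),\hat f(x'))\le4KL\delta(x)\,\theta\le64mKL\,d(x,x').\qquad∎$$

In particular, for a closed set $A\subset\mathbb R^d$, the optimal constant for extending $f$ to $\mathbb R^d$ is comparable to $\operatorname{bal}(f)$, with factors depending only on $d$.

## 5. Consequences

### 5.1. Interpolation over Spheres and Simplices

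A space is **Lipschitz $k$-connected** if every $L$-Lipschitz map into it from $S^k$ has a $CL$-Lipschitz extension to the ball, for a fixed constant $C$.

**Theorem 5.1.** *The space of finite-type persistence modules with the interleaving distance is Lipschitz $k$-connected if and only if $k\ne1$. The same holds for $\mathbf{Dgm}$.*

*Proof.* For $k=0$, move the bars linearly along an optimal matching. Example 1.5 rules out $k=1$. For $k\ge2$, the sphere has $\lambda_k$-triangles, so every $L$-Lipschitz family on it is $5\lambda_kL$-balanced by Proposition 2.2. Now apply Theorem 4.3. ∎

It follows that interpolation over a simplex is decided on its triangles.

**Corollary 5.2.** *Consider a $d$-dimensional simplicial complex made of regular unit simplices, and a family of finite-type modules on its $2$-skeleton which is $L$-Lipschitz on each simplex of that skeleton. The family extends to the whole complex so as to be $C(d)L$-Lipschitz on each simplex.*

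*Proof.* Proceed by induction on skeleta. For $j\ge3$, a map which is Lipschitz on each facet of a $j$-simplex is Lipschitz on its boundary, with a loss depending only on $j$. The simplex and its boundary are bi-Lipschitz equivalent to a ball and $S^{j-1}$, so Theorem 5.1 applies. ∎

### 5.2. Modules of Bounded Dimension

Balance can be verified directly for families with arbitrarily many bars, provided that few bars overlap.

**Proposition 5.3.** *Let $f$ be an $L$-Lipschitz family of finite-type modules, all of pointwise dimension at most $m$. Then $f$ is $(3m+1)L$-balanced. For $A$ as in Theorem 4.3, we therefore have $\operatorname{ext}(f)\le C(n,\gamma)(3m+1)L$.*

*Proof.* Choose optimal matchings. Fix a triple $x,y,z$ of diameter $r$, put $\rho=Lr$, and let $h(p)>(3m+1)\rho$. A piece of $\mu_{xy}+\mu_{yz}+\mu_{zx}$ which winds around $p$ has a vertex $q$ of height above $(3m+1)\rho$.

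Every vertex within $3m$ steps of $q$ represents a bar containing $u(q)$, and the three modules have at most $3m$ such bars. So the piece is a closed polygon with $3j\le3m$ edges, lying within $3m\rho$ of $p$. It contains $j$ points of $f(x)$, and its winding number is at most $3j$ in absolute value. Summing over the pieces gives (1.3). ∎

Example 1.5 and Lemma 1.1 show that the linear growth in $m$ is necessary.

### 5.3. Balance and Coherence

Recall from [6] that $f:A\to\mathbf{Mod}$ is *coherent* if there is a functor $G$ from $A\times\mathbb R$ to vector spaces with $G(x,\cdot)=f(x)$. Here $A\times\mathbb R$ is ordered by $(x,s)\le(y,t)$ when $d(x,y)\le t-s$. Coherent maps have $1$-Lipschitz extensions by [6], so those with finite-type values are $50$-balanced by Theorem 4.3. The converse fails at every scale. Monodromy does occur in persistence [8, 17], but the simplest branch point is incompatible with coherence.

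**Proposition 5.4.** *There is a $1$-Lipschitz family $f$ on the closed unit disc in $\mathbb C$, each of whose values has two bars, such that $\operatorname{ext}(f)<\infty$ but $f$ is not coherent for any of the metrics $L|\zeta-\zeta'|$ with $L\ge1$.*

*Proof.* Let $f(re^{i\theta})$ have the two bars $(-10,10)\pm r(\cos\frac\theta2,\sin\frac\theta2)$. This family is $1$-Lipschitz. It is balanced by Proposition 2.2, so $\operatorname{ext}(f)<\infty$.

Suppose that $G$ makes $f$ coherent for the metric $L|\zeta-\zeta'|$, and consider the circle $\zeta=e^{i\theta}/L$. The spaces in
$$G(0,-7)\to G(\zeta,0)\to G(0,7)$$
are two-dimensional, and the composite is an isomorphism independent of $\zeta$. We use these maps to identify all three spaces. Define
$$\ell(\zeta)=\operatorname{im}\big(G(\zeta,-10)\to G(0,7)\big),\qquad\ell'(\zeta)=\ker\big(G(0,-7)\to G(\zeta,10)\big).$$

For $\theta\ne\pi$ the two births differ, and $\ell(\zeta)$ is the line spanned by the bar born first. It is locally constant. Indeed, $G(\zeta,-10)\to G(0,7)$ factors through $G(\zeta',-10+L|\zeta-\zeta'|)$, whose image is $\ell(\zeta')$ when $\zeta'$ is close to $\zeta$. Hence $\ell$ is constant on the circle minus $\{\theta=\pi\}$. Similarly, for $\theta\neq0$ the line $\ell'(\zeta)$ is spanned by the bar which dies first, and $\ell'$ is constant on the circle minus $\{\theta=0\}$.

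At $\theta=\pi/2$, the bar born first also dies first, so $\ell=\ell'$. At $\theta=3\pi/2$, it dies last, so $\ell\neq\ell'$. This is a contradiction. ∎
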